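# Unit Interval Vertex Deletion on Interval Graphs and Chordal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that unit interval vertex deletion is NP-complete on interval graphs. This settles the two questions of Cao et al. [Theoretical Computer Science, 2018] that remained after Cao and Li solved cluster vertex deletion on chordal graphs. We follow the supermodularity behind the Cao–Li algorithm to the point where it breaks. On chordal graphs, it still yields a polynomial-time algorithm if every remaining component must have independence number at most two, while any larger bound makes the problem NP-complete.

## 1 Introduction

We consider only finite simple graphs. The vertices of a graph $G$ carry nonnegative integer weights $w$, and $w(X)$ is the total weight of a vertex set $X$. The independence number of $G$ is denoted by $\alpha(G)$. A *$d$-claw* is an induced $K_{1,d}$, and a *claw* is a 3-claw. Two vertices are *true twins* if they have the same closed neighborhood. A graph is *chordal* if all its induced cycles are triangles.

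An *interval graph* is the intersection graph of closed intervals on the real line. It is a *unit interval graph* if the intervals can be chosen to have equal length. The *unit interval vertex deletion* problem asks for a lightest vertex set whose removal leaves a unit interval graph. The problem is NP-hard on general graphs [15], and it has been studied in parameterized complexity and approximation [3, 6, 11]. By a theorem of Roberts [18], an interval graph is a unit interval graph if and only if it is claw-free. On interval graphs, the task is thus to hit all claws. In the language of orders, it is to find a largest semiorder inside an interval order.

Cao, Ke, Otachi, and You [7] classified the vertex deletion problems from one subclass of chordal graphs to another. They left three cases open: from chordal graphs to *cluster graphs* (disjoint unions of cliques), from chordal graphs to unit interval graphs, and from interval graphs to unit interval graphs. Cao and Li [8] recently gave a polynomial-time algorithm for the first case. To our knowledge, the other two have remained open.

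The third case is also an instance of *$d$-claw vertex deletion*, in which all $d$-claws are to be destroyed. For $d\le 2$, this problem is polynomial-time solvable on chordal graphs [8, 10]. For $d=3$, it is NP-hard on split graphs [4], even on those without a 4-claw [12]. These hardness results answer neither open question: split graphs need not be interval graphs, and unit interval vertex deletion is tractable on split graphs [7].

**Our contribution.** We answer both questions, and determine the complexity of $d$-claw vertex deletion on interval graphs for all remaining values of $d$.

**Theorem 1.1.** *For every fixed $d\ge 3$, $d$-claw vertex deletion is NP-complete on unweighted interval graphs without a $(d+1)$-claw. In particular, unit interval vertex deletion is NP-complete on interval graphs, and hence on chordal graphs.*

For chordal graphs we also locate the boundary. Let $\mathcal U_k$ be the class of unit interval graphs in which every component has independence number at most $k$. Then $\mathcal U_1$ consists of the cluster graphs, and $\mathcal U_\infty$ of all unit interval graphs.

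**Theorem 1.2.** *On chordal graphs, vertex deletion to $\mathcal U_k$ can be solved in polynomial time if $k\le 2$. It is NP-complete, even without weights, if $3\le k\le\infty$.*

We work with the vertices that are kept. A *solution* is a vertex set that induces a graph of the target class, and we seek a solution of maximum weight. All our input and target classes are closed under adding true twins. Replacing each vertex $v$ by $w(v)$ true twins of unit weight therefore preserves the optimum, and it suffices to prove hardness with polynomially bounded weights.

Our starting point is the main idea of Cao and Li [8]. A function $g$ on a family of sets closed under union and intersection is *supermodular* if
$$g(X\cup Y)+g(X\cap Y)\ge g(X)+g(Y)$$
for all members $X,Y$. They showed that the value of a best solution is supermodular in the choice of one cluster. Each step of a dynamic program over the clique tree can then be carried out in polynomial time.

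We use this idea in two ways. The algorithm of Theorem 1.2 follows their scheme directly, with the part of the clique tree occupied by a component as the variable. The hardness proofs borrow their viewpoint rather than their theorem. We again describe a solution by the places where its cliques end, and we build instances whose value is a sum of supermodular terms in these choices. The terms, however, cannot all be made supermodular with respect to the same order.

The link between claws and such functions is a separate statement. Fix $d\ge3$ and an even integer $s\ge 3d$, and let $\ell=(d-2)s$. Consider a finite digraph $\Gamma$ on nonnegative integers, with positive integer arc weights. We call $\Gamma$ *admissible* if every arc $(t,t')$ satisfies one of the following:

- $t$ is odd and $t'-t\in\{\ell+1,\ \ell+2\}$;
- $t$ is even and $t'-t=s-2$.

For $z\in\{0,1\}^{V(\Gamma)}$, define
$$f_\Gamma(z)=\sum_{(t,t')\in E(\Gamma)} w(t,t')\,z_t\,(1-z_{t'}).$$

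**Theorem 1.3.** *Let $\Gamma$ be admissible, with largest vertex $\tau$. There are a weighted interval graph $G$ without a $(d+1)$-claw and an integer $W$ such that the maximum weight of a $d$-claw-free induced subgraph of $G$ is*
$$W+\max_z f_\Gamma(z).$$
*The graph $G$ has $O(\tau+\ell)$ vertices, and its intervals have lengths between $s-3$ and $\ell+3$. Its weights and the time to construct it are polynomial in $\tau+\ell$ and the total arc weight.*

We prove Theorem 1.3 in Section 4, which does not depend on Sections 2 and 3.

## 2 Interval graphs

In this section we derive Theorem 1.1 from Theorem 1.3. We begin with the case in which supermodularity holds, because it shows what a hard instance must look like. Complementing variables in this way is a standard device for quadratic Boolean functions [5].

**Proposition 2.1.** *If the underlying graph of $\Gamma$ is bipartite, then $f_\Gamma$ can be maximized in polynomial time.*

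*Proof.* Replace $z_t$ by $1-z_t$ for every vertex $t$ on one side. Each term becomes a positive multiple of $z_tz_{t'}$ or of $(1-z_t)(1-z_{t'})$, and both are supermodular. A supermodular function with a polynomial-time evaluation oracle can be maximized in polynomial time [19]. ∎

A hard instance therefore needs odd cycles, and these are long. When $d=3$, every arc advances by between $s-2$ and $s+2$. An odd cycle has unequal numbers of forward and backward arcs, so it has at least $s/2$ arcs.

We obtain odd cycles from two families of paths that advance at different speeds. A path of one family meets a path of the other periodically. At one meeting we can add a term that is supermodular in their variables $(x,y)$, and at the next a term that is supermodular in $(x,1-y)$.

We reduce from the independent set problem. Let $H$ be a graph on $\{1,\dots,n\}$. Whenever we write $ij\in E(H)$, we assume $i<j$. We have
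$$\alpha(H)=\max_{x\in\{0,1\}^n}\Big(\sum_i x_i-\sum_{ij\in E(H)}x_ix_j\Big). \tag{1}$$
Indeed, removing one end of each edge from a vertex set leaves an independent set, and a maximum independent set attains equality. For $x,y\in\{0,1\}^n$, let
$$\varphi(x,y)=\sum_i x_i-\sum_{ij\in E(H)}x_iy_j-(n+1)\sum_i(x_i+y_i-2x_iy_i).$$
If $x\ne y$, then $\varphi(x,y)<0$. Thus (1) gives $\max\varphi=\alpha(H)$. (That such bipartite quadratic programs are hard is well known; see, e.g., [17].) Let $c_{ij}$ be the coefficient of $x_iy_j$ in $\varphi$. All other terms of $\varphi$ are linear.

Let $p\ge n$ be a positive even integer with $p=O(n)$, and set
$$q=(d-2)p+1,\qquad \gamma=2(d-1),\qquad s=\gamma p+2,\qquad N=2q+d+1.$$
Then $s$ is even, $s\ge 4d-2\ge 3d$, and
$$s-2=\gamma p,\qquad \ell+2=\gamma q. \tag{2}$$
The vertices of $\Gamma$ are
$$R_i(m)=\gamma(i+mq)+1\quad\text{and}\quad C_j(m)=\gamma(j+mp),\qquad 1\le i,j\le n,\quad 0\le m\le N.$$
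The former are odd and the latter are even. Since $n\le p<q$, they are all distinct.

*Row* $i$ is the directed path $R_i(0),\dots,R_i(N)$, and *column* $j$ is the directed path $C_j(0),\dots,C_j(N)$. Rows and columns are called *wires*. By (2), their arcs are admissible. An arc from $R_i(m)$ to $C_j(m')$ has length $\ell+1$, and is thus admissible, whenever
$$j+m'p=i+(m+1)q. \tag{3}$$

**Lemma 2.2.** *For all $i$ and $j$, equation (3) has a solution with $m+m'$ even and a solution with $m+m'$ odd, both with $1\le m,m'\le N-1$.*

*Proof.* Choose $m\in\{1,\dots,p\}$ with $i+m+1\equiv j\pmod p$. Because $q\equiv1\pmod p$, there is an integer $m'$ satisfying (3). The pair $(m+p,\,m'+q)$ is a second solution. Its sum has the other parity, since $p$ is even and $q$ is odd.

Both solutions satisfy $1\le m\le 2p<N$. Using $n\le p<q\le(d-1)p$, we get
$$0<2q-n\le m'p\le n+(2p+1)q\le(2q+d)p.$$
Hence $1\le m'\le N-1$. ∎

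Next we make each wire store one bit.

**Lemma 2.3.** *Give the arcs of a directed path $0,1,\dots,N$ the weights $M,2M,\dots,2M,M$. If $z_0=1$ and $z_N=0$, then these arcs contribute*
$$M+M\sum_{m=1}^{N-2}|z_m-z_{m+1}|.$$

*Proof.* For $a,b\in\{0,1\}$ we have $2a(1-b)=|a-b|+a-b$. The inner arcs therefore contribute $M\sum_{m=1}^{N-2}|z_m-z_{m+1}|+M(z_1-z_{N-1})$. The first arc contributes $M(1-z_1)$, and the last contributes $Mz_{N-1}$. ∎

Call an assignment $z$ *regular* if, on every wire, it is $1$ at position $0$, is $0$ at position $N$, and alternates on positions $1,\dots,N-1$. Regular assignments correspond bijectively to pairs $(x,y)$. At the inner positions, row $i$ takes the value $x_i$ when $m$ is odd and $1-x_i$ when $m$ is even. Column $j$ is related to $y_j$ in the same way.

*Proof of Theorem 1.1.* Membership in NP is clear. We complete the construction of $\Gamma$.

For every pair with $c_{ij}\ne0$, add an arc of weight $|c_{ij}|$ from $R_i(m)$ to $C_j(m')$, called a *link*. Here $(m,m')$ is given by Lemma 2.2, with $m+m'$ odd if $c_{ij}>0$ and even if $c_{ij}<0$.

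Under a regular assignment, $z_{R_i(m)}$ is an affine function of $x_i$ with slope $(-1)^{m+1}$. Likewise, $1-z_{C_j(m')}$ is an affine function of $y_j$ with slope $(-1)^{m'}$. The link thus contributes $c_{ij}x_iy_j$ plus an affine function. Let $\Lambda(x,y)$ be the total contribution of the links. Then $\varphi-\Lambda$ is affine, so we can compute polynomially bounded integers $\beta,\lambda_i,\mu_j$ with
$$\varphi(x,y)=\Lambda(x,y)+\beta+\sum_i\lambda_i(1-x_i)+\sum_j\mu_j(1-y_j). \tag{4}$$
Let
$$M=1+\sum_{i,j}|c_{ij}|+\sum_i|\lambda_i|+\sum_j|\mu_j|.$$
Weight every wire as in Lemma 2.3. Then add $\lambda_i$ to the weight of the first arc of row $i$, and $\mu_j$ to that of column $j$. All weights remain positive, and $\Gamma$ is admissible.

No arc enters the first vertex of a wire, and no arc leaves its last vertex. When maximizing $f_\Gamma$, we may therefore assume that $z$ is $1$ at all first vertices and $0$ at all last vertices.

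For such assignments, $f_\Gamma$ has two parts. The first is the sum of the expressions of Lemma 2.3 over the $2n$ wires. It equals $2nM(N-1)$ if $z$ is regular, and is smaller by at least $M$ otherwise. The second comes from the links and the corrections $\lambda_i,\mu_j$, and any two of its values differ by less than $M$. The maximum is therefore attained at a regular assignment, and (4) gives
$$\max_z f_\Gamma(z)=2nM(N-1)-\beta+\max\varphi=2nM(N-1)-\beta+\alpha(H).$$

For fixed $d$, the largest vertex of $\Gamma$ is $O(n^2)$, and the weights are polynomially bounded. Theorem 1.3 now gives an interval graph without a $(d+1)$-claw whose optimum is $\alpha(H)$ plus a known number. Replacing weights by true twins completes the reduction. The statement on unit interval graphs is the case $d=3$, by Roberts' theorem. ∎

Two refinements follow from the proof. For $d=3$, all intervals have lengths between $s-3$ and $s+3$, and we may take $p$ as large as we need. The problem is thus NP-complete even when all lengths lie in $[1,1+\varepsilon]$, for any fixed $\varepsilon>0$.

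Moreover, the weighted graph has $O(n^2)$ vertices. Under the exponential time hypothesis, independent set cannot be solved in time $2^{o(n)}$ [13]. The weighted problem on interval graphs $G$ then cannot be solved in time $2^{o(\sqrt{|V(G)|})}$.

## 3 Chordal graphs

We now prove Theorem 1.2, starting with the algorithm. For a fixed integer $k\ge1$, we solve the following problem on a chordal graph $G$: find a heaviest vertex set $S$ such that every component of $G[S]$ has independence number at most $k$.

This suffices when $k\le2$. A chordal graph with no three independent vertices has no asteroidal triple, so it is an interval graph [14]. It also has no claw, so it is a unit interval graph.

We use two standard facts [10]. First, a chordal graph with independence number at most $k$ is covered by $k$ cliques. Second, one can compute in polynomial time a *clique tree* $T$ of $G$. Its nodes are the at most $|V(G)|$ maximal cliques of $G$, and the nodes containing any vertex $v$ form a subtree $T(v)$. Two vertices are adjacent exactly when their subtrees meet. We identify subtrees with their node sets.

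Root $T$ arbitrarily, and let $T_K$ be the subtree rooted at a node $K$. The subproblems are those of [8]. Let $G_K$ be induced by the vertices $v$ with $T(v)\subseteq T_K$, and let $\psi(K)$ be the optimum for $G_K$. Related dynamic programs were used by Bárány et al. [2] for packing subtrees, and by Galby et al. [9], together with minimum cuts, for multiway cut.

Let $\mathcal L_K$ be the family of subtrees of $T_K$ that contain $K$. It is closed under union and intersection. For $U\in\mathcal L_K$, let $\partial U$ be the set of nodes outside $U$ whose parent is in $U$. For a set $\mathcal Q$ of at most $k$ nodes of $T_K$, define
$$A_{\mathcal Q}(U)=\{v : T(v)\subseteq U,\ T(v)\cap\mathcal Q\neq\emptyset\},\qquad g_{\mathcal Q}(U)=w(A_{\mathcal Q}(U))+\sum_{Z\in\partial U}\psi(Z).$$

**Lemma 3.1.** *For every node $K$, we have $\psi(K)=\max_{\mathcal Q}\max_{U\in\mathcal L_K}g_{\mathcal Q}(U)$.*

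*Proof.* Fix $\mathcal Q$ and $U$. The set $A_{\mathcal Q}(U)$ is covered by at most $k$ cliques, so it is a solution. The subtrees $U$ and $T_Z$, $Z\in\partial U$, are pairwise disjoint. Thus $A_{\mathcal Q}(U)$ and the graphs $G_Z$ are pairwise disjoint and nonadjacent. Adding an optimal solution of each $G_Z$ gives a solution of $G_K$ of weight $g_{\mathcal Q}(U)$.

Conversely, let $S$ be an optimal solution of $G_K$. If $S\cap K=\emptyset$, then every vertex of $S$ lies in $G_Z$ for some child $Z$ of $K$, and $w(S)\le g_\emptyset(\{K\})$.

Otherwise, let $C$ be the component of $G[S]$ that meets $K$, and let $U=\bigcup_{v\in C}T(v)$. Since $C$ is connected, $U\in\mathcal L_K$. Cover $C$ by at most $k$ nonempty cliques and extend them to maximal cliques of $G$. This gives a set $\mathcal Q\subseteq U$ with $C\subseteq A_{\mathcal Q}(U)$. A vertex of $S\setminus C$ has no neighbor in $C$, so its subtree avoids $U$, and the vertex lies in $G_Z$ for some $Z\in\partial U$. Therefore $w(S)\le g_{\mathcal Q}(U)$. ∎

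**Lemma 3.2.** *The function $g_{\mathcal Q}$ is supermodular on $\mathcal L_K$. Given the values of $\psi$ below $K$, it can be maximized with one minimum cut computation.*

*Proof.* For a node $Z$ of $T_K$, let $\delta(Z)$ be the sum of $\psi$ over the children of $Z$, decreased by $\psi(Z)$ if $Z\ne K$. By telescoping,
$$\sum_{Z\in\partial U}\psi(Z)=\sum_{Z\in U}\delta(Z),$$
which is additive in $U$. The rest of $g_{\mathcal Q}$ is a nonnegative combination of the indicators of the conditions $T(v)\subseteq U$, and each indicator is supermodular.

To maximize $g_{\mathcal Q}$, form a digraph on the nodes of $T_K$ and the vertices $v$ of $G_K$ with $T(v)\cap\mathcal Q\ne\emptyset$. Each node $Z$ has weight $\delta(Z)$ and, if $Z\ne K$, an arc to its parent. Each vertex $v$ has weight $w(v)$ and arcs to all nodes of $T(v)$.

A set is *closed* if no arc leaves it. A closed set containing $K$ consists of some $U\in\mathcal L_K$ and a subset of $A_{\mathcal Q}(U)$. The maximum weight of such a set is thus $\max g_{\mathcal Q}$. To force $K$ into the set, delete it from the digraph and add $\delta(K)$ to the result. A maximum-weight closed set can be found with one minimum cut computation [16]. ∎

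*Proof of Theorem 1.2 for $k\le2$.* Evaluate Lemma 3.1 bottom-up, applying Lemma 3.2 to every pair $(K,\mathcal Q)$. This takes $O(|V(G)|^{k+1})$ minimum cut computations, and the value at the root is the optimum. ∎

The shifting argument of Baker [1] turns this into an approximation algorithm.

**Corollary 3.3.** *In a chordal graph, an induced unit interval subgraph with at least two thirds of the maximum weight can be found in polynomial time.*

*Proof.* Represent an optimal solution by intervals $[x,x+1]$, and group them by $\lfloor x\rfloor$. Each group is a clique, and only consecutive groups can be adjacent. Discard the lightest of the three residue classes of $\lfloor x\rfloor$ modulo 3. What remains is in $\mathcal U_2$, so the algorithm for $k=2$ finds a solution at least as heavy. ∎

With three cliques in a component, claws become possible. They can force two vertices to exclude each other, while the branches of the clique tree continue to supply supermodular terms. Together these are enough for hardness.

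*Proof of Theorem 1.2 for $k\ge3$.* Membership in NP is clear. Let $H$ be as in Section 2, and let $D=3n+3$. Take the intervals $o=[0,0]$ and $b_0=[2,D]$, and for $i=1,\dots,n$,
$$a_i=[0,\,3i+1],\quad v_i=[3i,\,D+3i+2],\quad b_i=[3i+2,\,D+3i],\quad c_i=[D+3i+1,\,2D].$$
Each interval contains exactly one of the points $0$, $D$, and $2D$, so the intervals form three cliques. For each $i$, the vertex $v_i$ is the center of a claw with leaves $a_i,b_i,c_i$.

Conversely, consider any claw among these intervals. It has one leaf in each of the three cliques. The middle leaf lies in the interior of the center, and both contain $D$. The only such pairs are $b_i\subset v_i$. The left leaf then ends in $[3i,3i+2)$, so it is $a_i$. Thus every claw contains both $a_i$ and $v_i$ for some $i$.

For each edge $ij\in E(H)$, add a vertex $u_{ij}$ adjacent only to $v_i$ and $a_j$. These two are adjacent because $i<j$, so the resulting graph $G$ is chordal. Let $F$ consist of $o$ and all the intervals $b_i$ and $c_i$, including $b_0$.

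We claim that a set $S\supseteq F$ is a solution if and only if it contains none of the pairs
$$\{a_i,v_i\},\qquad\{u_{ij},v_i\},\qquad\{u_{ij},a_j\}.$$
The first pair creates a claw, as seen above. The second creates a claw with center $v_i$ and leaves $u_{ij},b_i,c_i$. The third creates one with center $a_j$ and leaves $u_{ij},o,b_0$. If $S$ avoids all these pairs, then its vertices $u_{ij}$ are isolated, and the rest is a claw-free interval graph covered by three cliques. Hence $G[S]\in\mathcal U_3\subseteq\mathcal U_k$.

Let $M=|E(H)|+1$, and let $d_i$ be the number of neighbors $j>i$ of $i$ in $H$. Set
$$w(u_{ij})=1,\qquad w(a_i)=M+1,\qquad w(v_i)=M+d_i.$$
Give each vertex of $F$ a weight one greater than the total of these weights. Since $F$ is a solution, every optimal solution contains $F$. It also contains exactly one of $a_i$ and $v_i$: if it contained neither, adding $a_i$ and removing the neighbors of $a_i$ of the form $u_{hi}$ would increase its weight.

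Let $x_i=1$ if $a_i$ is chosen and $x_i=0$ if $v_i$ is chosen. Then $u_{ij}$ can be kept exactly when $x_i(1-x_j)=1$. The best weight outside $F$ for a given $x$ is
$$nM+\sum_i x_i+\sum_i d_i(1-x_i)+\sum_{ij\in E(H)}x_i(1-x_j)
=nM+|E(H)|+\sum_ix_i-\sum_{ij\in E(H)}x_ix_j.$$
By (1), the optimum is $w(F)+nM+|E(H)|+\alpha(H)$. ∎

## 4 Theorem 1.3: From claws to the function $f_\Gamma$

We first describe the idea. We lay down a $d$-claw-free family of heavy intervals, the *frame*, which every optimal solution must keep. Frame intervals begin at even integers and end at odd integers. A vertex $t$ of $\Gamma$ stands for the open interval $(t,t+1)$, called *gap* $t$. An arc $(t,t')$ becomes a slightly perturbed frame interval that begins in gap $t$ and ends in gap $t'$.

The frame is so tight that a left endpoint and a right endpoint in the same gap create a $d$-claw. Each gap must therefore serve only one kind of endpoint, and $z_t=1$ records that gap $t$ serves left endpoints. When all gaps respect this rule, the perturbations can be undone without changing the graph.

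*Proof of Theorem 1.3.* For every even integer $t$ with $0\le t\le\tau+\ell+1$, the frame $F$ has a *short* interval $[t,\,t+s-1]$ and a *long* interval $[t,\,t+\ell+1]$. Both $s$ and $\ell$ are even, so these intervals end at odd integers. Our first claim is that
$$\text{the frame contains no $d$-claw.} \tag{5}$$
Suppose that a frame interval beginning at $t$ meets $d$ pairwise disjoint frame intervals, beginning at $t_1<\dots<t_d$. The first of them ends at an odd integer not smaller than $t$, so $t_2\ge t+2$. Disjointness also gives $t_{i+1}\ge t_i+s$. Hence $t_d\ge t+2+(d-2)s=t+\ell+2$. But no frame interval beginning at $t$ reaches this point, which proves (5).

In gap $t$ we mark two points:
$$(L_t,P_t)=\begin{cases}(t+\tfrac13,\ t+\tfrac23)&\text{if $t$ is odd,}\\[2pt] (t+\tfrac23,\ t+\tfrac13)&\text{if $t$ is even.}\end{cases}$$
For each arc $(t,t')$ of $\Gamma$, add the interval $[L_t,P_{t'}]$ with weight $w(t,t')$. We identify the arc with this interval. Give every frame interval a weight one greater than the total arc weight. Let $G$ be the intersection graph of all these intervals, and let $W=w(F)$. By (5), every optimal solution contains $F$.

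The key claim is the following. For a set $A$ of arcs,
$$G[F\cup A]\text{ is $d$-claw-free}\iff\text{no gap contains both a left and a right endpoint of $A$.} \tag{6}$$

Suppose first that $e\in A$ ends in gap $t$ and $e'\in A$ begins in gap $t$. There are two cases.

- *The integer $t$ is odd.* Then $e$ ends at $t+\frac23$, while $e'$ begins at $t+\frac13$ and ends beyond $t+\ell+1$. Take the $d-1$ short frame intervals beginning at $t+1+js$, for $j=0,\dots,d-2$. These and $e$ are pairwise disjoint. All of them meet $e'$, because the last one begins at $t+\ell+1$. This is a $d$-claw with center $e'$.

- *The integer $t$ is even.* Then $e$ ends at $t+\frac13$, while $e'$ begins at $t+\frac23$ and ends before $t+s$. Take the $d-2$ short frame intervals beginning at $t+js$, for $j=1,\dots,d-2$. These, $e$, and $e'$ are pairwise disjoint, and all of them meet the long frame interval $[t,\,t+\ell+1]$. This is again a $d$-claw.

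For the converse, suppose that no gap contains endpoints of both kinds. Move every left endpoint of $A$ to the even end of its gap, and every right endpoint to the odd end of its gap. An arc $(t,t')$ with $t$ odd becomes the long frame interval $[t+1,\,t+\ell+2]$, for either admissible value of $t'$. An arc with $t$ even becomes the short frame interval $[t,\,t+s-1]$.

We check that the intersection graph does not change. Whether two intervals meet depends only on comparisons between a left endpoint and a right endpoint. Let $a$ be a left endpoint and $b$ a right endpoint in $F\cup A$, and let $a^*$ and $b^*$ be their new positions. Then $a^*$ is even and $b^*$ is odd.

The points $a$ and $b$ do not lie in a common gap, and they are not the same integer. So $a\ne b$, and some integer $h$ lies weakly between them. If $a<b$, then $a\le h\le b$. Moving a point to an end of its gap never takes it past an integer, so $a^*\le h\le b^*$, and parity gives $a^*<b^*$. Symmetrically, $b<a$ implies $b^*<a^*$.

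Thus $G[F\cup A]$ is obtained from $G[F]$ by adding true twins. A $d$-claw contains no pair of true twins, so $G[F\cup A]$ is $d$-claw-free by (5). This proves (6).

The right-hand side of (6) holds if and only if there is an assignment $z$ with $z_t=1$ and $z_{t'}=0$ for all $(t,t')\in A$. For a fixed $z$, the heaviest such set $A$ has weight $f_\Gamma(z)$. The optimum of $G$ is therefore $W+\max_zf_\Gamma(z)$.

It remains to verify the other properties of $G$. The shortest possible interval has length $s-\frac73$, and the longest has length $\ell+\frac73$. The center of a $(d+1)$-claw would contain $d-1$ pairwise disjoint intervals. Its length would then exceed
$$(d-1)(s-3)=\ell+s-3(d-1)\ge\ell+3,$$
which is impossible. Finally, the frame has $O(\tau+\ell)$ intervals, and each vertex of $\Gamma$ is the tail of at most two arcs. The bounds on the size, the weights, and the running time follow. ∎
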